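\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[nameinlink]{cleveref}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand\A{{\mathcal{A}}}
\newcommand\mutree{{\mu_{\mathrm{tree}}}}

\title{A note on one-time signatures from directed acyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The standardized hash-based signature schemes rest on the Winternitz one-time signature, whose keys are computed along disjoint hash chains. Zhang, Cui, and Yu \cite{zcy} proved that its constant-sum version is size-optimal among all schemes based on trees. They also found a flaw in the 1996 construction of Bleichenbacher and Maurer \cite{bm96} that was thought to do better using a general directed acyclic graph. This left open whether any graph improves on Winternitz.

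We show that some graphs do, and we bound the possible gain. With $n$ vertices and signatures consisting of $\ell$ hash values, the best tree signs $((1+o(1))n/\ell)^{\ell-1}$ messages as $\ell$ and $n/\ell$ grow. We give an explicit graph that signs at least $(1.092\,n/\ell)^{\ell-1}$ messages, and we prove that no graph signs more than $((e/2+o(1))n/\ell)^{\ell-1}$.
\end{abstract}

\section{Introduction}

In a hash-based one-time signature scheme, the signer starts from random secrets and hashes them repeatedly until a single value, the public key, remains. A message is signed by revealing some intermediate values, from which the verifier recomputes the public key. The scheme used in practice is that of Winternitz \cite{merkle,wots}, which underlies the standards XMSS, LMS, and SPHINCS$^+$. It consists of $\ell$ disjoint hash chains, and a signature reveals one value from each. Its main drawback is the length of these signatures. Much work has gone into the way messages are encoded as positions on the chains \cite{bc,vaudenay,zcy,kkw}, but all of these schemes keep the chains themselves.

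Bleichenbacher and Maurer \cite{bm94,bm96} introduced a model in which the shape of the computation can be optimized as well:

\begin{definition}
A \emph{computation graph} is a finite directed acyclic graph $G$ in which every vertex has at most two predecessors and exactly one vertex, the \emph{root}, has no successor. A vertex $v$ is \emph{computable} from $S \subseteq V(G)$ if $v \in S$, or if $v$ is not a source and all of its predecessors are computable from $S$.

We call $S$ a \emph{minimal cut} if the root is computable from $S$ but from no proper subset of $S$.
\end{definition}

The sources hold the secrets, every other vertex holds a hash of its own name and the values of its predecessors, and the root holds the public key. So the number of vertices measures the cost of key generation. Each message is assigned a minimal cut (a \emph{minimal verifiable set} in \cite{bm96}), and its signature consists of the values on that cut. To prevent forgeries, no signature may be computable from another:

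\begin{definition}
A \emph{scheme} on $G$ is a family $\A$ of minimal cuts such that, for all distinct $S,S' \in \A$, some vertex of $S'$ is not computable from $S$.

We write $\mu(n,\ell)$ for the largest size of a scheme on a computation graph with at most $n$ vertices in which every cut has at most $\ell$ vertices. We write $\mutree(n,\ell)$ for the same maximum over trees, that is, over graphs in which no vertex has two successors.
\end{definition}

We only consider this combinatorial problem; see \cite{hm} for security proofs of graph-based schemes. Throughout, $o(1)$ refers to the limit in which both $\ell$ and $n/\ell$ tend to infinity.

Trees are well understood. The \emph{constant-sum} Winternitz scheme \cite{bc,vaudenay} joins $\ell$ chains by a binary tree and uses those cuts whose positions on the chains have a fixed sum. Zhang, Cui, and Yu \cite{zcy} proved that it is size-optimal among tree-based designs. Asymptotically,
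\begin{equation}\label{trees}
\mutree(n,\ell) = \left((1+o(1))\,\frac{n}{\ell}\right)^{\ell-1},
\end{equation}
and we include a proof of this form of their result for completeness.

Much less is known for general graphs. If the length of signatures is ignored, they are known to beat trees, signing $0.476$ rather than $0.416$ bits per vertex \cite{bm96}. For signatures of limited length, \cite{bm96} proposed a graph that was claimed to be size-optimal, but \cite{zcy} showed that this design is flawed. Constant-sum Winternitz was thereby left as the most size-efficient scheme known. In the other direction, counting all sets of at most $\ell$ vertices gives $\mu(n,\ell) \le (en/\ell)^\ell$, and we are not aware of an earlier bound with a smaller base.

Is constant-sum Winternitz optimal among all graphs, and if not, how much room is there? We improve the base on both sides:

\begin{theorem}\label{main}
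Let $\gamma = \frac34 \cdot 91^{1/12} = 1.0922\ldots$. Then
\[
\left((\gamma-o(1))\,\frac{n}{\ell}\right)^{\ell-1} \le \mu(n,\ell) \le \left(\left(\frac e2+o(1)\right)\frac{n}{\ell}\right)^{\ell-1}.
\]
The upper bound holds even if vertices may have any number of predecessors.
\end{theorem}

Hence general graphs beat all trees by a factor exponential in $\ell$. Asymptotically, each revealed hash value can carry $0.127$ more bits of the message than it does in Winternitz, and it cannot carry $0.443$ more. For a given number of messages and a given signature length, our graph saves about $8.4\%$ of the key generation cost, and no graph saves more than $26.5\%$.

The gain can also be spent on shorter signatures. Let $n = w\ell$ for a large constant $w$, and let $\ell$ be large. Then $\mutree(n,\ell) \le (1.01w)^{\ell-1}$, while $\mu(n,\ell') \ge (1.09w)^{\ell'-1}$ for $\ell/2 \le \ell' \le \ell$. So whatever a tree signs with $\ell$ values, a graph of the same size signs with $(1-\Omega(1/\log w))\ell$ values. We do not determine the optimal base, which \Cref{main} places between $1.092$ and $1.360$.

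\section{A lower bound on $\mu$ via the $4 \times 4$ grid}

In the Winternitz scheme every signature meets every chain. We will use more chains than there are values in a signature, so that the choice of chains also carries information. The difficulty is that the verifier must reach the root without the chains that the signature misses. To allow this, we arrange the chains in layers. Whenever two chains of one layer are skipped, exactly two chains of the next layer remain computable, and these two authenticate everything that was revealed in the layer before.

We first record a standard estimate. Here $[m] = \{1,\ldots,m\}$.

\begin{lemma}\label{sum}
For all $m,\ell \ge 1$, there is an integer $\sigma$ such that at least $m^{\ell-1}/\sqrt{\ell}$ vectors $x \in [m]^\ell$ satisfy $\sum_i x_i = \sigma$.
\end{lemma}

\begin{proof}
Let $X$ be the sum of $\ell$ independent uniform elements of $[m]$, and let $p = \max_\sigma \Pr[X=\sigma]$. Add to $X$ an independent uniform element of $[-\frac12,\frac12]$. The result has variance $(\ell(m^2-1)+1)/12 \le \ell m^2/12$. Its density is at most $p$, so its variance is at least that of the uniform distribution on an interval of length $1/p$, which is $1/(12p^2)$. Hence $p \ge 1/(m\sqrt{\ell})$.
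\end{proof}

\begin{lemma}\label{construction}
Let $T \ge 2$, $m \ge 1$, $k \ge 0$, and $\ell = 12T+4+k$. There is a computation graph with
\[
(16T+k)m + 48(T-1) + 15 + k
\]
vertices that has a scheme of at least $120 \cdot 91^{T-2}\, m^{\ell-1}/\sqrt{\ell}$ cuts, each with $\ell$ vertices.
\end{lemma}

\begin{proof}
Call two cells of the grid $[4] \times [4]$ \emph{aligned} if they are distinct and share a row or a column. For any pair $P$ of distinct cells, exactly two cells are aligned with both cells of $P$. These are the other two cells of the row or column containing $P$ if there is one, and otherwise the other two corners of the rectangle spanned by $P$. Denote this new pair by $P^*$. Both cells of $P$ are aligned with both cells of $P^*$, so
\begin{equation}\label{dual}
(P^*)^* = P.
\end{equation}

\emph{The graph.} A \emph{chain} is a directed path on $m$ vertices; we call its first vertex its \emph{bottom} and its last vertex its \emph{top}. Take a chain $(t,a)$ for every layer $t \in [T]$ and every cell $a$, together with $k$ \emph{extra} chains. The bottoms of the chains in layer $1$ and of the extra chains are the sources. All vertices added below are called \emph{auxiliary}.

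Given four vertices $y_1,y_2,y_3,y_4$, we can add six vertices
\[
p=(y_1,y_2), \quad q=(y_3,y_4), \quad z_1=(y_2,q), \quad z_2=(y_1,q), \quad z_3=(p,y_4), \quad z_4=(p,y_3),
\]
where each is listed with its two predecessors. Within this gadget, $z_i$ is reachable from $y_j$ exactly when $j \ne i$. For each $t<T$, apply the gadget to each row of the $4 \times 4$ array of tops of layer $t$. Then apply it to each column of the resulting array of outputs. This uses $48$ vertices, and the final output in cell $(i,j)$ depends on exactly those tops of layer $t$ that lie outside row $i$ and outside column $j$. Give the bottom of $(t+1,b)$ two predecessors: the final output in cell $b$, and the top of $(t,b)$.

Finally, join the tops of layer $T$ and of the extra chains by a binary tree with $15+k$ new vertices, whose root is the root of the graph. This is a computation graph with the stated number of vertices. For any set $S$ containing no auxiliary vertex, it has the following properties.
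\begin{itemize}
\item[(i)] For $t<T$, the bottom of $(t+1,b)$ is computable from $S$ if and only if it lies in $S$, or the top of $(t,a)$ is computable from $S$ for every cell $a$ that is not aligned with $b$. (This includes $a=b$.)
\item[(ii)] The root is computable from $S$ if and only if the tops of all chains of layer $T$ and of all extra chains are.
\end{itemize}

\emph{The cuts.} Choose pairs of cells $P_1,\ldots,P_{T-1}$ such that $P_{t+1} \cap P_t^* = \emptyset$ for all $t \le T-2$. The number of such sequences is
\[
\binom{16}{2}\binom{14}{2}^{T-2} = 120 \cdot 91^{T-2}.
\]
For each $t<T$, call the chains $(t,a)$ with $a \in P_t$ \emph{skipped}, and the chains $(t+1,b)$ with $b \in P_t^*$ \emph{evaluated}. By the choice of the pairs, no chain is both. Call all other chains, including the extra ones, \emph{opened}. Layers $1$ and $T$ have $14$ opened chains each and the other layers have $12$, so there are $\ell$ opened chains in total. List them in some fixed order. Given $x \in [m]^\ell$, let $S$ consist of the $x_i$th vertex of the $i$th opened chain, for each $i \in [\ell]$.

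We claim that the chain vertices computable from $S$ are precisely the vertices of the evaluated chains and, in each opened chain, the vertex of $S$ and those after it. This is clear for layer $1$ and for the extra chains, whose bottoms are sources. Suppose that it holds for layer $t<T$. Then the uncomputable tops of layer $t$ are those of the two skipped chains. By (i), the bottom of $(t+1,b)$ is computable if and only if it lies in $S$ or $b$ is aligned with both cells of $P_t$. The latter means that $(t+1,b)$ is evaluated, so the claim holds for layer $t+1$. Since no chain of layer $T$ and no extra chain is skipped, (ii) shows that the root is computable from $S$.

To see that $S$ is minimal, remove a vertex $s$ from it. The chain containing $s$ is not evaluated, and computability in earlier layers is unaffected, so the top of this chain becomes uncomputable. Now suppose that $t<T$, that $(t,a)$ is not skipped, and that its top is uncomputable from $S \setminus \{s\}$. By \eqref{dual} we have $a \notin (P_t^*)^*$, so some $b \in P_t^*$ is not aligned with $a$. The chain $(t+1,b)$ is evaluated, so it is not skipped and contains no vertex of $S$. By (i), its top is uncomputable from $S \setminus \{s\}$ as well. Repeating this argument, we find an uncomputable top in layer $T$, unless $s$ was in an extra chain to begin with. In either case the root is uncomputable by (ii). As computability is monotone in the set, $S$ is a minimal cut.

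\emph{The scheme.} Take $\sigma$ from \Cref{sum}. Let $\A$ consist of the cuts obtained from all sequences $P_1,\ldots,P_{T-1}$ and all $x$ with $\sum_i x_i = \sigma$. For $S \in \A$, let $W(S)$ be the set of chain vertices that are not computable from $S$. By the claim above,
\[
|W(S)| = 2(T-1)m + \sigma - \ell,
\]
which does not depend on $S$. Moreover, $W(S)$ determines the pairs and $x$. Indeed, the skipped chains are exactly the chains contained in $W(S)$. This determines the pairs and hence the opened chains, and $W(S)$ contains exactly $x_i-1$ vertices of the $i$th opened chain. In particular, different choices give different cuts, so $\A$ has the stated size.

Suppose that $S,S' \in \A$ and that every vertex of $S'$ is computable from $S$. Then everything computable from $S'$ is computable from $S$, so $W(S) \subseteq W(S')$. The two sets have the same size, so they are equal, and therefore $S=S'$. Thus $\A$ is a scheme.
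\end{proof}

\begin{proof}[Proof of the lower bound in \Cref{main}]
For $\ell \ge 28$, write $\ell = 12T+4+k$ with $T \ge 2$ and $0 \le k \le 11$. The graph of \Cref{construction} has at most $(16T+k)(m+3) \le \frac43 \ell(m+3)$ vertices. We may therefore take $m = \lfloor 3n/(4\ell) \rfloor - 3$, which is positive once $n/\ell \ge 6$. Since $120 \cdot 91^{T-2} \ge 91^{T-1} \ge 91^{(\ell-27)/12}$, we obtain
\[
\mu(n,\ell) \ge \frac{91^{(\ell-27)/12}}{\sqrt{\ell}} \left(\frac{3n}{4\ell}-4\right)^{\ell-1} = \left((\gamma-o(1))\,\frac{n}{\ell}\right)^{\ell-1}. \qedhere
\]
\end{proof}

The gain is already visible for $256$-bit messages. Taking $T=3$, $k=0$, and $m=79$ in \Cref{construction} gives a graph with $3903$ vertices that signs more than $2^{256.5}$ messages with $40$ values. For comparison, Mattner and Roos \cite{mr} proved that a sum of $\ell \ge 3$ independent uniform elements of $[w]$, where $w \ge 2$, takes each value with probability less than $\sqrt{6/(\pi\ell(w^2-1))}$. So constant-sum Winternitz with $40$ chains of length $98$, which has $3959$ vertices, signs fewer than $2^{255.8}$ messages.

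Two ingredients above are not new. Fixing a sum to make signatures incomparable is the idea of \cite{bc,vaudenay}, and graphs in which the outputs of one layer of chains feed the next appear in \cite{bm96}. Also, the alignment relation is the classical biplane on $16$ points.

\section{Upper bounds for graphs and for trees}

Nothing in the three lemmas of this section uses the bound on the number of predecessors. By induction along a topological order, $v$ is computable from $S$ if and only if every directed path from a source to $v$ meets $S$. Call a directed path from a source to the root a \emph{full path}. Then $S$ is a minimal cut if and only if it meets every full path and each $s \in S$ lies on a full path that meets $S$ only in $s$.

The exponent $\ell-1$ in our bounds comes from the fact that one vertex of each cut is redundant.

\begin{lemma}\label{drop}
Let $\A$ be a scheme, and remove an arbitrary vertex from each cut in $\A$. Then the resulting sets are distinct.
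\end{lemma}

\begin{proof}
Suppose that $S \ne S'$ lie in $\A$ and that $S \setminus \{s\} = S' \setminus \{s'\} = B$, where $s \in S$ and $s' \in S'$. Then $s \ne s'$. By minimality, some full path $Q$ avoids $B$. It must contain both $s$ and $s'$, and by symmetry we may assume that $s$ comes first. If a path from a source to $s'$ avoided $S$, then continuing it along $Q$ would give a full path avoiding $S$. Hence $s'$ is computable from $S$. So is the rest of $S'$, which is a contradiction.
\end{proof}

\begin{lemma}\label{upper}
For $2 \le \ell \le n$,
\[
\mu(n,\ell) \le 2\left(\frac{e(n+\ell)}{2(\ell-1)}\right)^{\ell-1}.
\]
\end{lemma}

\begin{proof}
Let $\A$ be a scheme on a graph with at most $n$ vertices whose cuts have size at most $\ell$, and fix an ordering of the vertices. For $S \in \A$, let $C$ be the set of vertices that have a path to the root avoiding $S$. Let $U$ be the set of vertices reachable from a source by a path avoiding $S$. Since $S$ meets every full path, the sets $C$, $S$, and $U$ are pairwise disjoint.

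We describe $S$ by a search from the root. Initially only the root is discovered. At each step, examine the first discovered vertex that has not been examined yet. If it is in $S$, write a $1$. Otherwise write a $0$ and discover all of its predecessors. The search examines every vertex of $C$, every vertex of $S$ (by minimality), and nothing else. It therefore writes a word of length $|C|+|S|$ with $|S|$ ones, and each prefix of this word determines the vertices examined so far.

Similarly, we can search from the sources, starting with all sources discovered and discovering successors in place of predecessors. This writes a word of length $|U|+|S|$ with the same properties. As $|C|+|S|+|U| \le n$, one of the two words has length at most $L = \lfloor (n+\ell)/2 \rfloor$.

Record which word this is, along with the positions of all of its ones except the last. The record determines $S$ with one vertex removed, so by \Cref{drop} different cuts have different records. Since $\ell-1 \le L$,
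\[
|\A| \le 2\sum_{j=0}^{\ell-1}\binom{L}{j} \le 2\left(\frac{eL}{\ell-1}\right)^{\ell-1}. \qedhere
\]
\end{proof}

This gives the upper bound in \Cref{main}. It remains to justify \eqref{trees}.

\begin{lemma}\label{treebound}
For $\ell \ge 2$ and $n \ge e(\ell-1)$,
\[
\mutree(n,\ell) \le \ell\left(\frac{n}{\ell-1}\right)^{\ell-1}.
\]
\end{lemma}

\begin{proof}
Let $\lambda = e(\ell-1)/n \le 1$. For a tree $F$, put $Z(F) = \sum_S \lambda^{|S|}$, where $S$ ranges over the minimal cuts of $F$. A one-vertex tree has $Z(F)=\lambda$. In a larger tree, a minimal cut is either the root alone or a union of one minimal cut from each of the subtrees $F'$ rooted at its predecessors. Hence $Z(F) = \lambda + \prod_{F'} Z(F')$.

Define $g(u) = u$ for $0 \le u \le e$, and $g(u) = e^{u/e}$ for $u \ge e$. Then $g' \ge 1$ and $u \le g(u) \le e^{u/e}$ for all $u \ge 0$. We also have $g(u)g(v) \le g(u+v)$. If $u+v \ge e$, this follows from the exponential bound on $g$, and otherwise it follows from $uv \le (u+v)^2/4 \le u+v$. So by induction, a tree $F$ with $f$ vertices satisfies $Z(F) \le g(\lambda f) \le e^{\lambda f/e}$, the inductive step being
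\[
Z(F) \le \lambda + g(\lambda(f-1)) \le g(\lambda f).
\]

Now let $\A$ be a scheme on a tree with at most $n$ vertices whose cuts have size at most $\ell$, and fix a full path $Q$. Deleting $Q$ leaves trees $F_1,F_2,\ldots$, which we order so that those attached to $Q$ nearer the root come first. By the recursive description of minimal cuts, each $S \in \A$ has exactly one vertex $s$ on $Q$. Moreover, $S \setminus \{s\}$ is a union of one minimal cut from each of $F_1,\ldots,F_j$, these being the trees attached to $Q$ after $s$. Minimal cuts are nonempty, so $0 \le j \le \ell-1$. For a given $j$, the number of such unions with at most $\ell-1$ vertices is at most
\[
\lambda^{-(\ell-1)}\prod_{i=1}^{j} Z(F_i) \le \lambda^{-(\ell-1)} e^{\lambda n/e} = \left(\frac{n}{\ell-1}\right)^{\ell-1}.
\]
Summing over $j$ and applying \Cref{drop} finishes the proof.
\end{proof}

For the matching lower bound, join $\ell$ chains of length $w = \lfloor n/\ell \rfloor - 1$ by a binary tree, which uses at most $n$ vertices. The cuts that take one vertex from each chain, with positions of a fixed sum, form a scheme. By \Cref{sum}, the sum can be chosen so that there are at least $w^{\ell-1}/\sqrt{\ell}$ of them. Together with \Cref{treebound}, this proves \eqref{trees}.

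The search in \Cref{upper} adapts the argument used by Fomin and Villanger \cite{fv} and by Gaspers and Mackenzie \cite{gm} to bound the number of minimal separators of an undirected graph, in which a separator is described from its smaller side. The latter paper also showed that disjoint paths are not extremal for that problem, where the size of the separator is unrestricted.

\begin{thebibliography}{KKW25}

\bibitem[BC92]{bc}
Jurjen N.~E. Bos and David Chaum, \emph{Provably unforgeable signatures}, Advances in Cryptology -- CRYPTO '92, Springer, pp.~1--14.

\bibitem[BM94]{bm94}
Daniel Bleichenbacher and Ueli~M. Maurer, \emph{Directed acyclic graphs, one-way functions and digital signatures}, Advances in Cryptology -- CRYPTO '94, Springer, pp.~75--82.

\bibitem[BM96]{bm96}
Daniel Bleichenbacher and Ueli~M. Maurer, \emph{On the efficiency of one-time digital signatures}, Advances in Cryptology -- ASIACRYPT '96, Springer, pp.~145--158.

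\bibitem[FV12]{fv}
Fedor~V. Fomin and Yngve Villanger, \emph{Treewidth computation and extremal combinatorics}, Combinatorica \textbf{32} (2012), 289--308.

\bibitem[GM18]{gm}
Serge Gaspers and Simon Mackenzie, \emph{On the number of minimal separators in graphs}, Journal of Graph Theory \textbf{87} (2018), 653--659.

\bibitem[HM02]{hm}
Alejandro Hevia and Daniele Micciancio, \emph{The provable security of graph-based one-time signatures and extensions to algebraic signature schemes}, Advances in Cryptology -- ASIACRYPT 2002, Springer.

\bibitem[H\"ul13]{wots}
Andreas H\"ulsing, \emph{W-OTS$^+$ -- shorter signatures for hash-based signature schemes}, Progress in Cryptology -- AFRICACRYPT 2013, Springer.

\bibitem[KKW25]{kkw}
Dmitry Khovratovich, Mikhail Kudinov, and Benedikt Wagner, \emph{At the top of the hypercube -- better size-time tradeoffs for hash-based signatures}, Advances in Cryptology -- CRYPTO 2025, Springer; Cryptology ePrint Archive, Paper 2025/889.

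\bibitem[Mer89]{merkle}
Ralph~C. Merkle, \emph{A certified digital signature}, Advances in Cryptology -- CRYPTO '89, Springer, pp.~218--238.

\bibitem[MR08]{mr}
Lutz Mattner and Bero Roos, \emph{Maximal probabilities of convolution powers of discrete uniform distributions}, Statistics \& Probability Letters \textbf{78} (2008), 2992--2996.

\bibitem[Vau92]{vaudenay}
Serge Vaudenay, \emph{One-time identification with low memory}, Eurocode '92, Springer.

\bibitem[ZCY23]{zcy}
Kaiyi Zhang, Hongrui Cui, and Yu~Yu, \emph{Revisiting the constant-sum Winternitz one-time signature with applications to SPHINCS$^+$ and XMSS}, Advances in Cryptology -- CRYPTO 2023, Springer; Cryptology ePrint Archive, Paper 2023/850.

\end{thebibliography}

\end{document}
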